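\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\mr{{\mathbb{R}}}
\def\mz{{\mathbb{Z}}}
\def\mb{{\mathbb{B}}}
\def\mt{{\mathbb{T}}}
\def\zma{\mathbb{Z}_{\max}}
\def\bx{{\pmb x}}
\def\ba{{\pmb a}}
\def\bE{{\pmb E}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{A short proof of the Nullstellensatz for congruences of tropical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of Jo\'o and Mincheva on finitely generated congruences of polynomial and Laurent polynomial semirings over $\mb$, $\zma$ and $\mt$. The theorem states that the radical of such a congruence is an intersection of primes with quotients of dimension at most $1$, and it characterizes algebraically the pairs of tropical polynomials that agree on the variety of the congruence. First the radical is computed in an arbitrary idempotent semiring, by means of two elementary identities. It is then shown, one variable at a time, that finitely many comparisons modulo a prime can be reproduced by a morphism to $\mt$. No classification of prime congruences is needed.
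\end{abstract}

\section{Introduction}\label{sec:intro}

Over the tropical semifield $\mt$ there is no subtraction, so a system of polynomial equations is recorded by a congruence rather than by an ideal. A congruence $E$ of $\mt[\bx]=\mt[x_1,\dots,x_k]$ has a solution set $V(E)\subseteq\mt^k$, and the pairs of polynomials that agree on this set form a larger congruence $\bE(V(E))$. The task of a Nullstellensatz is to recover $\bE(V(E))$ from $E$ by algebraic operations.

Bertram and Easton \cite{BE17} introduced an explicitly defined set $E_+$ lying between $E$ and $\bE(V(E))$. Jo\'o and Mincheva proved in \cite[Theorem 5.4]{JM18} that $E_+=\bE(V(E))$ whenever $E$ is finitely generated. The same theorem states that, in a polynomial or Laurent polynomial semiring over $\mb$, $\zma$ or $\mt$, the radical of a finitely generated congruence is the intersection of those primes above it whose quotients have dimension at most $1$.

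The proof in \cite{JM18} rests on two theories. The first describes the radical by generalized powers of pairs. It passes through annihilators of pairs and a characterization of primes as the intersection indecomposable congruences with cancellative quotient. The second classifies the primes of each semiring by matrices, using Robbiano's theorem on term orderings \cite{Rob85} and an extension of it to $\mr\oplus\mz^k$. The rows of these matrices are then combined to produce points. More recently Tanaka \cite{Tan26} has recast the classification in terms of flags, and Friedenberg and Mincheva \cite{FM26} have extended the Nullstellensatz to congruences with a finite tropical basis. The latter work describes primes by flags of cones and takes the description of the radical from \cite{JM18}.

\par\smallskip
Our aim is to prove both parts of the theorem directly, with Zorn's lemma as the only outside result. In Theorem \ref{thm:radical} we take a congruence that is maximal among those avoiding certain multiples $(uf,ug)$ of a given pair. One identity shows that its quotient is cancellative, and a second shows that it is totally ordered. This replaces the first theory. In Proposition \ref{prop:real} we show that on any finite set of pairs a prime behaves like a morphism to $\mt$. This replaces the second theory, and the same argument covers all six semirings and the points with zero coordinates. The classification of primes, which has uses of its own, is bypassed and not reproved.

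Several of the ideas have earlier sources. Lemma \ref{lem:prime} is contained in \cite[Propositions 2.9 and 2.10]{JM18}. The use of a maximal congruence, and the idea of playing $\Ann(c)$ against the congruence generated by $(c,0)$, come from \cite[Lemmas 3.7, 3.8 and Theorem 3.9]{JM18}; here the set to be avoided contains no twisted powers, and the computation takes one line. Forcing a total order by trying both $a\le b$ and $b\le a$ is a classical device for lattice-ordered groups that goes back to Lorenzen (see \cite{Neu20}), and Fritz \cite{Fri20} uses it for preordered semifields. The inductive step of Proposition \ref{prop:real} is Fourier--Motzkin elimination \cite[\S 12.2]{Sch86}, as in quantifier elimination for divisible ordered abelian groups. The relevance of such tools to tropical algebra was noted, in a different setting, in \cite{IKR09}.

\par\smallskip
Section \ref{sec:primes} contains the definitions and Section \ref{sec:radical} the description of the radical. In Section \ref{sec:real} we compare primes with morphisms to $\mt$, and in Section \ref{sec:null} we deduce the theorem.

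\section{Semirings and prime congruences}\label{sec:primes}

A {\it $\mb$-algebra} is a commutative semiring $A$ with $1\neq0$ in which $a+a=a$ and $a\cdot 0=0$ for all $a$. It is partially ordered by $a\le b\iff a+b=b$. The least element is $0$, and sums, products and morphisms respect the order. We call $A$ {\it cancellative} if $ca=cb$ and $c\ne0$ imply $a=b$; in that case products of non-zero elements are non-zero.

The semifield $\mt$ is $\mr\cup\{-\infty\}$ with maximum as its addition and the usual sum as its multiplication. We always use semiring notation in it, so its neutral elements are written $0$ and $1$. It has the subsemifields $\zma=\mz\cup\{-\infty\}$ and $\mb=\{0,1\}$. For a semifield $F$ we write $F[\bx]$ and $F(\bx)$ for the semirings of formal polynomials and Laurent polynomials in $x_1,\dots,x_k$.

A {\it congruence} of $A$ is an equivalence relation compatible with both operations. The equality relation $\Delta$ is the {\it trivial} congruence, and every congruence other than $A\times A$ is {\it proper}. For a morphism $\psi$ we put $\Ker(\psi)=\{(a,b)\mid\psi(a)=\psi(b)\}$. Pairs are multiplied by the {\it twisted product}
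\[(a,b)(c,d)=(ac+bd,\;ad+bc),\]
which is commutative and associative. If $a=b$ then the two entries of the product are equal. Hence a congruence that contains one factor also contains the product.

\begin{definition}{\rm (\cite{JM18})
A proper congruence $P$ is {\it prime} if a twisted product of two pairs outside $P$ is always outside $P$. The {\it radical} $\Rad(I)$ of a congruence $I$ is the intersection of the primes containing $I$, an empty intersection being $A\times A$. The {\it dimension} of $A$ is the supremum of the lengths $l$ of chains $P_0\subsetneq\dots\subsetneq P_l$ of primes of $A$.}
\end{definition}

\begin{lemma}\label{lem:prime}
A proper congruence $P$ is prime if and only if $A/P$ is cancellative and totally ordered.
\end{lemma}
\begin{proof}
We may assume $P=\Delta$. If $\Delta$ is prime, then $(c,0)(a,b)=(ca,cb)$ shows that $A$ is cancellative, and $(a+b,a)(a+b,b)=((a+b)^2,(a+b)^2)$ shows that $a+b$ equals $a$ or $b$. Conversely, take two pairs outside $\Delta$. After swapping entries they are $(a,b)$ and $(c,d)$ with $a>b$ and $c>d$. By cancellativity $ac$ is strictly greater than both $ad$ and $bc$, so $ac+bd>ad+bc$.
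\end{proof}

In particular the kernel of any morphism to $\mt$ is prime, and so is the restriction of a prime to a subalgebra.

\section{The radical of a congruence}\label{sec:radical}

We will use three kinds of congruences of a $\mb$-algebra $A$. For $a\le c$ in $A$ put
\begin{align*}
\Ann(c)&=\{(p,q)\mid cp=cq\},\\
Z(c)&=\{(p,q)\mid p+rc=q+rc\text{ for some }r\in A\},\\
C(a,c)&=\{(p,q)\mid a^np\le c^nq\text{ and }a^nq\le c^np\text{ for some }n\ge0\}.
\end{align*}

\begin{lemma}\label{lem:three}
These sets are congruences. Moreover $(c,0)\in Z(c)$ and $(a,c)\in C(a,c)$.
\end{lemma}
\begin{proof}
All three relations are reflexive, symmetric, and preserved when both entries are multiplied by the same element. They are also preserved when the same element is added to both entries; for $C(a,c)$ this uses $a^n\le c^n$. Transitivity is clear for $\Ann(c)$. For $Z(c)$ it follows by adding the two witnesses $r$, and for $C(a,c)$ by adding the two exponents $n$. For the last claim take $r=1$ and $n=1$.
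\end{proof}

For $s\in A$ let
\[S(s)=\{s^i+h\mid i\ge0,\ h\in A\}\]
be the set of elements that lie above some power of $s$. It contains $1$ and is closed under multiplication.

\begin{theorem}\label{thm:radical}
Let $I$ be a congruence of a $\mb$-algebra $A$. A pair $(f,g)$ lies in $\Rad(I)$ if and only if $(uf,ug)\in I$ for some $u\in S(f+g)$.
\end{theorem}
\begin{proof}
Write $S=S(f+g)$. If $P$ is prime and $f\ne g$ in $A/P$, then $f+g$, and with it every $u\in S$, is non-zero in $A/P$. Thus $(uf,ug)\notin P$, which proves the ``if'' part.

Now suppose that $I$ contains no pair $(uf,ug)$ with $u\in S$. By Zorn's lemma there is a congruence $P\supseteq I$ that is maximal with this property. As $1\in S$, we have $(f,g)\notin P$, so it suffices to show that $P$ is prime. Replace $A$ by $A/P$. Then
\begin{equation}\label{eq:neq}
uf\ne ug\quad\text{for all }u\in S,
\end{equation}
whereas every non-trivial congruence contains some $(uf,ug)$. Since $S$ is closed under multiplication, any two non-trivial congruences contain a common pair $(p,q)=(uf,ug)$ with $u\in S$.

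\smallskip
{\it $A$ is cancellative.} Otherwise there is a $c\neq0$ with $\Ann(c)\ne\Delta$. As $Z(c)\ne\Delta$ too, these congruences have a common pair $(p,q)=(uf,ug)$. So $cp=cq$, and $z:=p+rc=q+rc$ for some $r$. Then
\[zp=(q+rc)p=pq+rcp=pq+rcq=(p+rc)q=zq.\]
But $z\ge p+q=u(f+g)$, so $z\in S$. Hence the element $zu\in S$ violates \eqref{eq:neq}.

\smallskip
{\it $A$ is totally ordered.} Otherwise there are $a,b$ such that $c=a+b$ differs from both, and in particular $c\ne0$. The congruences $C(a,c)$ and $C(b,c)$ are non-trivial, so they have a common pair $(p,q)=(uf,ug)$. The inequalities that define them remain true when $n$ is increased, so we may use the same $n$ for both. Adding them gives $(a^n+b^n)p\le c^nq$. Every term of $(a+b)^{2n}$ is divisible by $a^n$ or by $b^n$, and therefore
\[c^{2n}p=c^n(a^n+b^n)p\le c^{2n}q.\]
By symmetry $c^{2n}p=c^{2n}q$. Cancelling $c^{2n}$ gives $p=q$, which violates \eqref{eq:neq}.

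\smallskip
By Lemma \ref{lem:prime} the congruence $P$ is prime.
\end{proof}

\begin{remark}{\rm
The generalized powers of $(f,g)$ in \cite{JM18} are the pairs $(u,0)(f,g)^l$ with $u\in S(f+g)$ and $l\ge0$. A prime that avoids $(f,g)$ avoids each factor of such a pair, and hence the pair itself. So Theorem \ref{thm:radical} contains \cite[Theorem 3.9]{JM18}, together with the reduction to $l=1$ in \cite[Proposition 5.2(i)]{JM18}.}
\end{remark}

\section{Primes of polynomial semirings and morphisms to $\mt$}\label{sec:real}

The following lemma provides both the dimension bound and the start of our induction.

\begin{lemma}\label{lem:sub}
If $D$ is a subalgebra of $\mt$ and $P\ne\Delta$ is a prime of $D$, then $D/P\cong\mb$. Consequently $D$ has dimension at most $1$.
\end{lemma}
\begin{proof}
Choose $(a,b)\in P$ with $a<b$, and let $c\in D\setminus\{0,1\}$. For large $n$ the interval $[a^n,b^n]$ of $\mt$ contains $c^j$ and $c^{j+1}$ for some $j\in\mz$. Take $m\ge0$ with $m+j\ge0$. The elements $c^{m+j}$ and $c^{m+j+1}$ of $D$ lie between the congruent elements $a^nc^m$ and $b^nc^m$, so they are equal in $D/P$. By cancellativity $c$ is congruent to $0$ or to $1$. Thus $P$ has only two classes, and no proper congruence strictly contains it.
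\end{proof}

\begin{definition}{\rm
Let $P$ be a prime of $A$. A morphism $\psi:A\to\mt$ {\it matches $P$} on a pair $(f,g)$ if the same one of the relations $<$, $=$, $>$ holds between $\psi(f)$ and $\psi(g)$ as between $f$ and $g$ in $A/P$.}
\end{definition}

In a cancellative totally ordered $\mb$-algebra the relation between two elements does not change when both are multiplied by the same non-zero element. Nor does it change when both are raised to the same positive power, since $a<b$ gives $a^n\le ab^{n-1}<b^n$.

\begin{proposition}\label{prop:real}
Let $F$ be a subsemifield of $\mt$, let $P$ be a prime of $R=F[\bx]$ or $R=F(\bx)$, and let $M$ be a finite set of pairs of elements of $R$. Then some morphism $\psi:R\to\mt$ matches $P$ on every pair in $M$. It can be chosen so that on $F$ it either is the inclusion or sends every non-zero element to $1$.
\end{proposition}
\begin{proof}
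We use induction on the number $k$ of variables. For $k=0$ take the inclusion if $P=\Delta$. Otherwise take the map $F\to F/P\cong\mb\subset\mt$ given by Lemma \ref{lem:sub}.

For $k>0$ write $x=x_k$ and let $R'\subset R$ be the corresponding semiring in the other variables. We will get $\psi$ on $R'$ from the induction hypothesis and then choose $\psi(x)$, which may be any element of $\mt$, non-zero in the Laurent case. Every element of $R$ is a non-empty sum of terms $ax^m$ with $a\in R'$. Both in $R/P$ and in $\mt$ a sum equals its largest summand, so the relation between two sums is determined by the relations between their terms. Hence we may assume that $M$ consists of pairs $(ax^m,bx^n)$ with $a,b\in R'$ and $m\ge n$. For each of these we require $\psi|_{R'}$ to match $P$ on
\begin{equation}\label{eq:coeff}
(a,b),\quad(a,0),\quad(b,0).
\end{equation}

If $x=0$ in $R/P$, which cannot happen in the Laurent case, put $\psi(x)=0$. The terms with positive exponent then vanish both in $R/P$ and under $\psi$, so \eqref{eq:coeff} is all that is needed.

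If $x\ne0$ in $R/P$, we will choose $\psi(x)\neq0$. Then \eqref{eq:coeff} takes care of the pairs in which $m=n$, and of those in which $a$ or $b$ is zero in $R/P$. In the remaining pairs $x$ and all the coefficients are non-zero, both in $R/P$ and under $\psi$. So the following operations change none of the relations on either side. Divide each pair by its $x^n$. Then raise the pairs to suitable positive powers, so that they become $(a_jx^d,b_j)$ with a common $d>0$. Finally multiply the $j$-th pair by $\prod_{l\ne j}a_l$. We are left with pairs
\[(ex^d,c_1),\ \dots,\ (ex^d,c_r),\]
where $e,c_1,\dots,c_r\in R'$ are products of those non-zero coefficients. (If $r=0$, take $e=1$ and $d=1$.)

By induction choose $\psi$ on $R'$ so that it matches $P$ on the pairs \eqref{eq:coeff} and on all the pairs $(c_j,c_l)$. Then $\psi(e)$ and the $\psi(c_j)$ are non-zero, and the $\psi(c_j)$ are ordered in the same way as the $c_j$ in $R/P$. The order of $\mt\setminus\{0\}$ is dense and has no endpoints. So there is a non-zero $\xi\in\mt$ that has the same relation to each $\psi(c_j)$ as $ex^d$ has to $c_j$ in $R/P$. Put $\psi(x)=(\xi/\psi(e))^{1/d}$, so that $\psi(ex^d)=\xi$.
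\end{proof}

\section{Finitely generated congruences and the Nullstellensatz}\label{sec:null}

For a congruence $E$ of $\mt[\bx]$ and a subset $H\subseteq\mt^k$ put
\begin{align*}
V(E)&=\{\ba\in\mt^k\mid f(\ba)=g(\ba)\text{ for all }(f,g)\in E\},\\
\bE(H)&=\{(f,g)\mid f(\ba)=g(\ba)\text{ for all }\ba\in H\}.
\end{align*}
As in \cite{BE17} and \cite{JM18}, let $E_+$ be the set of pairs $(f,g)$ such that
\begin{equation}\label{eq:plus}
(1,\epsilon)\,\big((f+g)^i+h,\,0\big)\,(f,g)\in E
\end{equation}
for some $\epsilon\in\mt\setminus\{1\}$, some $h\in\mt[\bx]$ and some integer $i\ge0$. We can now prove \cite[Theorem 5.4]{JM18}.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Let $F$ be a subsemifield of $\mt$, for instance $\mb$, $\zma$ or $\mt$, and let $E$ be a finitely generated congruence of $R=F[\bx]$ or $R=F(\bx)$. Then $\Rad(E)$ is the intersection of the primes $Q\supseteq E$ for which $R/Q$ has dimension at most $1$.
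\item[(ii)] Every finitely generated congruence $E$ of $\mt[\bx]$ satisfies $E_+=\bE(V(E))$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $B$ be a finite generating set of $E$.

For (i), the radical is contained in the stated intersection by definition. If $(f,g)\notin\Rad(E)$, choose a prime $P\supseteq E$ with $(f,g)\notin P$. Proposition \ref{prop:real} gives a morphism $\psi:R\to\mt$ that matches $P$ on $B\cup\{(f,g)\}$. The prime $Q=\Ker(\psi)$ contains $B$, hence $E$, and it does not contain $(f,g)$. By Lemma \ref{lem:sub} the quotient $R/Q\cong\psi(R)$ has dimension at most $1$.

For (ii), suppose first that $f(\ba)\ne g(\ba)$ for some $\ba\in V(E)$. Evaluation at $\ba$ has as its kernel a prime that contains $E$ and none of the three factors in \eqref{eq:plus}, whatever $\epsilon$, $h$ and $i$ are. Hence $(f,g)\notin E_+$.

Conversely, suppose that $(f,g)\notin E_+$. Fix $\epsilon\in\mt$ with $0<\epsilon<1$ and put
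\[(f',g')=(1,\epsilon)(f,g)=(f+\epsilon g,\;g+\epsilon f).\]
Then $f'+g'=f+g$, so the failure of \eqref{eq:plus} means that $(uf',ug')\notin E$ for all $u\in S(f'+g')$. By Theorem \ref{thm:radical} some prime $P\supseteq E$ avoids $(f',g')$, and therefore it avoids both $(1,\epsilon)$ and $(f,g)$. Apply Proposition \ref{prop:real} to $B\cup\{(1,\epsilon),(f,g)\}$. The resulting morphism has $\psi(\epsilon)\ne1$, so it is the identity on $\mt$. It is thus the evaluation at $\ba=(\psi(x_1),\dots,\psi(x_k))$. Since $B\subseteq\Ker(\psi)$ we have $\ba\in V(E)$, and since $\psi(f)\ne\psi(g)$ we have $(f,g)\notin\bE(V(E))$.
\end{proof}

\begin{remark}{\rm
The proof of (ii) shows that $\epsilon$ can be prescribed to be any element with $0<\epsilon<1$. It uses finite generation only to obtain a finite subset $B\subseteq E$ whose solution set is $V(E)$, so (ii) holds for every congruence that has such a subset. Compare \cite[Corollary 4.4]{FM26}.}
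\end{remark}

\end{document}
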